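# Complete Quantitative Deduction Systems for Undiscounted Bisimilarity and Language Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacci, Bacci, Larsen and Mardare axiomatized the undiscounted bisimilarity distance on Markov chains using Milner's axioms for recursion. They asked for an extension to Segala systems and other coalgebras. We show that Milner's axioms are incomplete for Segala systems, and we replace them by one rule, metric coinduction in a single variable. This rule is complete, with finite derivations, for every bisimilarity distance given by optimal couplings, which includes all the system types named in their question.

Our main theorem concerns linear time. The same rule, together with finitely many recursion-free axiom schemes, is complete for the undiscounted language distance of nondeterministic and alternating probabilistic automata. It is therefore also complete for their language equivalence and inclusion. This distance cannot be approximated by any algorithm, so the usual method of deriving a converging sequence of upper bounds is not available. Instead, the proof encodes an infinite invariant as a single inequality between discounted processes.

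## 1. Introduction

Kleene's theorem [Kle56] and Salomaa's axioms [Sal66] made it possible to reason about finite automata by equational deduction. Milner [Mil84] did the same for transition systems up to bisimilarity. His central principle is that a guarded recursive equation has a unique solution. Stark and Smolka [SS00] showed that this principle also suffices for Markov chains, and Silva et al. [SBBR11] extended it to a large class of coalgebras.

For probabilistic systems one usually wants a distance rather than an equivalence [DGJP04]. The quantitative equational logic of Mardare, Panangaden and Plotkin [MPP16] derives bounds $t\equiv_\varepsilon s$ on distances. It has one infinitary principle, the Archimedean axiom (Arch), which passes from all bounds $\varepsilon'>\varepsilon$ to the bound $\varepsilon$.

Distances for systems with both nondeterminism and probability have been axiomatized for recursion-free terms [DGL14, MV20]. In the presence of recursion, there are results for the following cases:

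- simulation distances on weighted transition systems [LFT11];
- the bisimilarity and total variation distances on Markov chains [BBLM18a, BBLM18b];
- discounted distances on deterministic automata and nondeterministic charts [Róż24, RPSZ26].

The fixed-point theories of [MPP21] require the recursive definitions to be contractive. Bacci et al. [BBLM18a] suggested that their technique works for any cocontinuous operator. They proposed extending it to weighted, Segala, stratified and Pnueli–Zuck systems.

The completeness proofs in [BBLM18a, BBLM18b, Róż24, RPSZ26] follow one pattern. They derive a sequence of upper bounds converging to the distance, and then apply (Arch). Without discounting, this pattern meets two obstacles. For the bisimilarity distance on probabilistic automata, the bounds converge to the wrong fixed point. For the language distance, no computable sequence of upper bounds converges at all.

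In this paper we overcome both obstacles with one rule, (Coind). It states that a satisfiable property preserved by $X\mapsto t$ holds of $\mathsf{rec}\,X.t$. We prove the following.

1. **Bisimilarity distances.** The rule is complete, without (Arch), for every bisimilarity distance given by optimal couplings (Theorems 4.4 and 4.6). This covers the system types listed above.
2. **Probabilistic automata.** Milner's axioms are incomplete (Theorem 5.4). In the format of [BBLM18a], what they lack is exactly the non-expansivity of terms in their parameters (Theorem 5.5).
3. **The language distance.** The rule is complete for the distance $\sup_w|\ell_t(w)-\ell_s(w)|$ between the languages of nondeterministic and alternating probabilistic automata (Theorem 6.6).

The third result is the main one. Language equivalence of nondeterministic probabilistic automata is undecidable [HHOS18], and its known axiomatizations concern recursion-free terms [BSV22]. To our knowledge, Theorem 6.6 gives the first complete axiomatization with recursion, even for $\varepsilon=0$. One could force completeness by adding a rule with a premise for each word. The theorem shows that no such rule is needed. Every axiom and rule that we add to the logic has finitely many premises.

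The rule (Coind) is the metric coinduction principle of Kozen and Ruozzi [KR09], a relative of Scott induction. Its connection with quantitative logic was observed in [MPP21]. The completeness theorems are our contribution. Section 4 adapts Milner's product construction, and is close in spirit to the coinductive systems of Brandt and Henglein [BH98]. Lemma 3.7 combines Bekić elimination with chaotic iteration [Cou77]. Finite proofs for recursion-free quantitative theories are studied in [Mio25].

We treat guarded recursion only, allow real indices $\varepsilon$, and prove completeness for closed terms. The free names of [BBLM18a] can be treated as constants.

**Synopsis.** Section 2 fixes notation. Section 3 presents the rule, proves it sound, and extends it to systems of equations. Section 4 axiomatizes bisimilarity distances in general, and Section 5 treats probabilistic automata. Section 6 axiomatizes the language distance, and Section 7 concludes.

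## 2. Preliminaries and Notation

Pseudometrics take values in $[0,1]$ and are ordered pointwise. For $f\colon Y\to Z$ and a pseudometric $e$ on $Z$, put $f^*e(y,y')=e(f(y),f(y'))$.

We write $\mathcal P Y$ for the finite subsets of $Y$, and $\mathcal D Y$ for the finitely supported probability distributions on $Y$. A *plan* for $\mu,\nu\in\mathcal DY$ is a distribution $\omega$ on $Y\times Y$ with marginals $\mu$ and $\nu$. Its *cost* is $\sum_{y,z}\omega(y,z)e(y,z)$, and the *Kantorovich distance* is the least cost of a plan.

The *Hausdorff distance* between compact sets is the least $\delta$ such that every point of either set is within $\delta$ of a point of the other. It is $1$ if exactly one of the sets is empty.

A bar denotes a tuple. If $t$ has distinguished variables $\bar X$, then $t(\bar u)$ is the simultaneous capture-avoiding substitution of $\bar u$ for $\bar X$. The tuple $\bar X[i\mapsto t]$ is $\bar X$ with its $i$-th entry replaced by $t$.

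## 3. Quantitative Deduction with Metric Coinduction

### 3.1. Recursive Terms and their Trees

Fix a signature of symbols of finite arity, divided into *guards* and *choice operators*. All constants are guards. Terms are given, up to renaming of bound variables, by
$$t ::= X \mid f(t_1,\dots,t_k)\mid \mathsf{rec}\,X.t .$$
In $\mathsf{rec}\,X.t$ the variable $X$ must be *guarded* in $t$, meaning that each free occurrence lies inside an argument of a guard.

Let $\mathcal T$ be the set of finite and infinite trees over the signature in which every infinite branch contains infinitely many guards. Write $x=_ny$ if $x$ and $y$ agree at all positions that have fewer than $n$ guards strictly above them. The relations $=_n$ make $\mathcal T$ a complete ultrametric space. All topological notions below refer to this space.

A valuation $\rho$ of the variables in $\mathcal T$ gives each term a tree $[\![t]\!]\rho$ in the usual way. The map $x\mapsto[\![t]\!]\rho[X\mapsto x]$ preserves each $=_n$. If $X$ is guarded in $t$, this map sends $=_n$ to $=_{n+1}$, and $[\![\mathsf{rec}\,X.t]\!]\rho$ is its unique fixed point. We write closed terms for their trees.

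A *one-step term* over a set $Y$ is built by choice operators from expressions $g(y_1,\dots,y_k)$, where $g$ is a guard and $y_i\in Y$. Let $HY$ be the set of these terms. Renaming makes $H$ a functor. By König's lemma, each tree is in a unique way a one-step term over trees, so we identify $\mathcal T$ with $H\mathcal T$.

### 3.2. A Quantitative Deduction System

An *equation* has the form $t\equiv_\varepsilon s$ with $\varepsilon\ge0$. An *inference* has the form $\Gamma\vdash\varphi$, for a set of equations $\Gamma$ and an equation $\varphi$. We write $\Gamma\vdash\Theta$ if $\Gamma\vdash\varphi$ for all $\varphi\in\Theta$.

**Definition 3.1.** The deduction system over a set $\mathcal A$ of axioms is the least set of inferences that contains $\mathcal A$ and
$$\begin{array}{ll}
(\mathsf{Refl}) & \vdash t\equiv_0t,\\
(\mathsf{Symm}) & \{t\equiv_\varepsilon s\}\vdash s\equiv_\varepsilon t,\\
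(\mathsf{Triang}) & \{t\equiv_\varepsilon u,\ u\equiv_\delta s\}\vdash t\equiv_{\varepsilon+\delta}s,\\
(\mathsf{Max}) & \{t\equiv_\varepsilon s\}\vdash t\equiv_\delta s\quad\text{for }\delta\ge\varepsilon,\\
(\mathsf{Arch}) & \{t\equiv_\delta s\mid\delta>\varepsilon\}\vdash t\equiv_\varepsilon s,\\
(\mathsf{Top}) & \vdash t\equiv_1s,\\
(\mathsf{Op}) & \{t_i\equiv_0s_i\}_i\vdash f(\bar t)\equiv_0f(\bar s),\\
(\mathsf{Unfold}) & \vdash \mathsf{rec}\,X.t\equiv_0t[\mathsf{rec}\,X.t/X],
\end{array}$$
and is closed under the following rules.

- (Assum) $\Gamma\vdash\varphi$ for $\varphi\in\Gamma$.
- (Cut) If $\Gamma\vdash\Theta$ and $\Theta\vdash\varphi$, then $\Gamma\vdash\varphi$.
- (Subst) Terms may be substituted for free variables throughout an inference.
- (Coind) Let $\Phi$ be a finite set of equations, and let $X$ be guarded in $t$ and not free in $\Gamma$. Then
$$\frac{\Gamma\vdash\Phi[u/X]\qquad\Gamma\cup\Phi\vdash\Phi[t/X]}{\Gamma\vdash\Phi[\mathsf{rec}\,X.t/X]} .$$

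We use (Refl), (Symm), (Triang), (Max), (Op), (Assum), (Cut) and (Subst) without mention. Two further schemes will be needed:
$$\begin{array}{ll}
(\mathsf{Ctx}_\varepsilon) & \{u_i\equiv_\varepsilon v_i\}_i\vdash t(\bar u)\equiv_\varepsilon t(\bar v),\\
(\mathsf{Fix}) & \{s\equiv_0t[s/X]\}\vdash \mathsf{rec}\,X.t\equiv_0s\quad\text{for $X$ guarded in $t$.}
\end{array}$$

**Lemma 3.2.** *The schemes $(\mathsf{Ctx}_0)$ and (Fix) are derivable. If $(\mathsf{Ctx}_\varepsilon)$ is derivable for each term $f(X_1,\dots,X_k)$, then it is derivable for all terms.*

*Proof.* We show $\Gamma\vdash t\equiv_\varepsilon t(\bar v)$, where $\Gamma=\{X_i\equiv_\varepsilon v_i\}_i$, by induction on $t$ for all $\bar X$ and $\bar v$. Variables and operators are immediate.

Let $t=\mathsf{rec}\,Y.t'$ with $Y$ fresh. Put $r=t(\bar v)$ and $\Phi=\{Y\equiv_\varepsilon r\}$. The first premise of (Coind) holds with $u=r$. The induction hypothesis and (Unfold) give
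$$\Gamma\cup\Phi\vdash t'\equiv_\varepsilon t'[\bar v/\bar X,r/Y]\equiv_0r,$$
which is the second premise. Hence $\Gamma\vdash t\equiv_\varepsilon r$.

To obtain $(\mathsf{Ctx}_\varepsilon)$, choose $\bar X$ not occurring in $\bar v$ and substitute $\bar u$ for it. For $\varepsilon=0$ the assumption on operators is (Op).

For (Fix), we may assume that $X$ is not free in $s$. Apply (Coind) to $\Phi=\{X\equiv_0s\}$ with $u=s$. The second premise is $t\equiv_0t[s/X]\equiv_0s$. ∎

*Milner's system* $\vdash^{\mathsf M}$ is obtained by dropping (Coind) and adding (Fix) and $(\mathsf{Ctx}_0)$. This is how [BBLM18a] treats guarded recursion. The congruence rule for $\mathsf{rec}$ used there follows from (Unfold) and (Fix).

### 3.3. Soundness

An inference is *valid* for a pseudometric $d$ on $\mathcal T$ if every valuation satisfying its hypotheses satisfies its conclusion. Here $\rho$ satisfies $t\equiv_\varepsilon s$ when $d([\![t]\!]\rho,[\![s]\!]\rho)\le\varepsilon$.

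**Definition 3.3.** A pseudometric $d$ on $\mathcal T$ is *lower semicontinuous* if each set $\{(x,y)\mid d(x,y)\le\varepsilon\}$ is closed.

**Theorem 3.4 (Soundness).** *If $d$ is lower semicontinuous, and (Op) and $\mathcal A$ are valid for $d$, then every derivable inference is valid for $d$.*

*Proof.* Only (Coind) needs an argument. Let $\rho$ satisfy $\Gamma$, and let $C$ be the set of trees $x$ such that $\rho[X\mapsto x]$ satisfies $\Phi$. The set $C$ is closed by lower semicontinuity, and nonempty by the first premise.

Since $X$ is not free in $\Gamma$, the second premise shows that $C$ is preserved by the contraction $x\mapsto[\![t]\!]\rho[X\mapsto x]$. So $C$ contains the fixed point of this map. ∎

Recursion need not be contractive for $d$. The argument uses contractivity only in the auxiliary metric on trees.

### 3.4. Systems of Equations

The first two lemmas of this subsection are essentially Milner's [Mil84].

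**Lemma 3.5 (Equational Characterization).** *Any two closed terms belong to a finite set $S$ of closed terms with a map $\tau\colon S\to HS$ such that, for each $r\in S$, the terms $r$ and $\tau(r)$ denote the same tree and $\vdash^{\mathsf M}r\equiv_0\tau(r)$.*

*Proof.* Close the two terms under the steps $f(\bar t)\mapsto t_i$ and $\mathsf{rec}\,X.t\mapsto t[\mathsf{rec}\,X.t/X]$. Each resulting term is a subterm of an original one, with its free variables successively replaced by their binders. So the closure $S$ is finite. Define
$$\tau(g(\bar t))=g(\bar t),\qquad\tau(f(\bar t))=f(\tau(t_1),\dots,\tau(t_k)),\qquad\tau(\mathsf{rec}\,X.t)=\tau(t[\mathsf{rec}\,X.t/X])$$
for guards $g$ and choice operators $f$. The recursion terminates because the number of symbols not below a guard decreases. Both claims follow by induction along it. ∎

A *system* consists of equations $X_i=E_i$ for $1\le i\le n$, where every $X_j$ is guarded in every $E_i$. Other free variables are *parameters*.

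We define its *solution* $\bar\sigma$ by induction on $n$. Write $\bar X'=(X_1,\dots,X_{n-1})$, and put
$$g(\bar X')=\mathsf{rec}\,X_n.E_n,\qquad E_i'=E_i(\bar X',g(\bar X'))\quad(i<n).$$
The equations $X_i=E'_i$ again form a system. If $\bar\sigma'$ is its solution, let $\bar\sigma=(\bar\sigma',g(\bar\sigma'))$.

**Lemma 3.6 (Unique Solution of Equations).** *We have $\vdash^{\mathsf M}\sigma_i\equiv_0E_i(\bar\sigma)$. Moreover, $\{u_j\equiv_0E_j(\bar u)\}_j\vdash^{\mathsf M}u_i\equiv_0\sigma_i$ for all terms $\bar u$.*

*Proof.* We use induction on $n$. The first claim is the induction hypothesis for $i<n$, and (Unfold) for $i=n$.

For the second claim, (Fix) gives $u_n\equiv_0g(\bar u')$. Then $(\mathsf{Ctx}_0)$ gives $u_i\equiv_0E'_i(\bar u')$ for $i<n$. By induction $u_i\equiv_0\sigma_i$ for $i<n$, and hence $u_n\equiv_0g(\bar\sigma')=\sigma_n$. ∎

The next lemma extends (Coind) to systems. It asks that the invariant survive the update of each variable separately.

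**Lemma 3.7 (Invariants).** *Let $I(\bar X)$ be a finite set of equations. Suppose that $\vdash I(\bar v)$ for some terms $\bar v$, and that*
$$I(\bar X)\vdash I(\bar X[i\mapsto E_i])\qquad\text{for each }i\le n.$$
*Then $\vdash I(\bar\sigma)$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Let $Z$ be fresh. Apply (Coind) to the variable $X_n$, with $\Gamma=I(\bar X',Z)$, $\Phi=I(\bar X)$, $u=Z$ and $t=E_n$. This gives
$$I(\bar X',Z)\vdash I(\bar X',g(\bar X')).\tag{3.1}$$

Put $I'(\bar X')=I(\bar X',g(\bar X'))$. By (3.1), we have $\vdash I'(\bar v')$. For $i<n$, substitute $g(\bar X')$ for $X_n$ in the assumed inference, obtaining
$$I'(\bar X')\vdash I\big(\bar X'[i\mapsto E_i'],\,g(\bar X')\big).$$
An instance of (3.1) then yields $I'(\bar X')\vdash I'(\bar X'[i\mapsto E'_i])$. The induction hypothesis gives $\vdash I'(\bar\sigma')$, and $I'(\bar\sigma')$ is $I(\bar\sigma)$. ∎

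None of the derivations in this section uses (Arch).

## 4. Axiomatization of Bisimilarity Distances

### 4.1. The Bisimilarity Distance of a Lifting

We use the coalgebraic definition of behavioral distances [BBKK18].

**Definition 4.1.** A *lifting* of a set functor $F$ assigns to each pseudometric $e$ on a set $Y$ a pseudometric $K(e)$ on $FY$, subject to two conditions.

- (K1) $K$ is monotone and preserves suprema of increasing sequences.
- (K2) $K(f^*e)=(Ff)^*K(e)$ for every map $f$.

Given a lifting $K$ of $H$, the *bisimilarity distance* on $\mathcal T=H\mathcal T$ is the least fixed point of $K$, namely $\mathbf d=\sup_n\mathbf d_n$ with $\mathbf d_n=K^n(0)$.

A finite system $\tau\colon S\to HS$ has its own distance, the least fixed point of $e\mapsto\tau^*K(e)$. By (K2) and induction on $n$, this agrees with $\mathbf d$ on the solution of the system. Together with Lemma 3.5, this gives a quantitative Kleene theorem: closed terms and states of finite systems represent each other isometrically.

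**Lemma 4.2.** *The distance $\mathbf d$ is lower semicontinuous.*

*Proof.* We show by induction that $x=_ny$ implies $\mathbf d_n(x,y)=0$. The case $n=0$ is clear. If $x=_{n+1}y$, then $x=u(\bar x)$ and $y=u(\bar y)$ for a common one-step term $u$, with $x_i=_ny_i$.

Let $q$ be the quotient map that identifies trees at $\mathbf d_n$-distance $0$. Then $Hq(x)=Hq(y)$, so $\mathbf d_{n+1}(x,y)=0$ by (K2).

By the triangle inequality, each $\mathbf d_n$ is locally constant. Their supremum is therefore lower semicontinuous. ∎

### 4.2. Completeness

We isolate a condition on the axioms that does not mention recursion. Let $\pi_1,\pi_2\colon S\times S\to S$ be the projections.

**Definition 4.3.** The axioms $\mathcal A$ *derive couplings* for $K$ if the following holds. For every finite set $S$ of variables, every pseudometric $e$ on $S$ and all $u,v\in HS$, there are $u',v'\in H(S\times S)$ such that

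- (C1) $\vdash u\equiv_0H\pi_1(u')$ and $\vdash v\equiv_0H\pi_2(v')$;
- (C2) $\{X_p\equiv_{e(p)}Y_p\mid p\in S\times S\}\vdash u'(\bar X)\equiv_{K(e)(u,v)}v'(\bar Y)$.

**Theorem 4.4 (Completeness).** *Suppose that $\mathcal A$ derives couplings for $K$. For closed terms, $\mathbf d(t,s)\le\varepsilon$ implies $\vdash t\equiv_\varepsilon s$. The derivation uses (Arch) only if those of (C1) and (C2) do.*

*Proof.* Take $S\ni t,s$ and $\tau$ from Lemma 3.5, and let $e$ be the restriction of $\mathbf d$ to $S$. Write each pair in $S\times S$ as $p=(l_p,r_p)$. By (K2),
$$e(p)=K(e)(\tau(l_p),\tau(r_p)).$$

Apply Definition 4.3 to $\tau(l_p)$ and $\tau(r_p)$, obtaining $u_p$ and $v_p$. By (C1),
$$\vdash l_p\equiv_0u_p(\bar l),\qquad\vdash r_p\equiv_0v_p(\bar r).$$
Let $\bar\sigma$ be the solution of the system $X_p=u_p(\bar X)$. Lemma 3.6 gives $\vdash l_p\equiv_0\sigma_p$.

Consider the invariant $I(\bar X)=\{X_p\equiv_{e(p)}r_p\}_p$. Clearly $\vdash I(\bar r)$. By (C2),
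$$I(\bar X)\vdash u_p(\bar X)\equiv_{e(p)}v_p(\bar r)\equiv_0r_p.$$
So updating any one variable preserves $I$. Lemma 3.7 gives $\vdash l_p\equiv_0\sigma_p\equiv_{e(p)}r_p$ for all $p$. Take $p=(t,s)$. ∎

### 4.3. Coalgebraic System Types

Let $F$ be a finitary set functor with a lifting $K$. Take one $n$-ary guard for each $u\in F\{1,\dots,n\}$, and no choice operators. The one-step term $u(y_1,\dots,y_n)$ denotes the element $F(i\mapsto y_i)(u)$ of $FY$, and every element arises in this way. Thus $K$ induces a lifting of $H$, and finite systems are finite $F$-coalgebras with their usual behavioral distance.

Given $\varepsilon_1,\dots,\varepsilon_n\in[0,1]$, let $e_{\bar\varepsilon}$ be the pseudometric on the variables $X_1,Y_1,\dots,X_n,Y_n$ that puts $X_i$ and $Y_i$ at distance $\varepsilon_i$, and all other distinct variables at distance $1$. The axioms $\mathcal A_F$ are the following.

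- (Eq) $\vdash u\equiv_0v$, for one-step terms over variables that denote the same element.
- (Lift) $\{X_i\equiv_{\varepsilon_i}Y_i\}_i\vdash u(\bar X)\equiv_\delta v(\bar Y)$, where $\delta=K(e_{\bar\varepsilon})(u(\bar X),v(\bar Y))$.

**Definition 4.5.** The lifting $K$ *has couplings* if, for every finite $(S,e)$ and all $u,v\in FS$, there are $u',v'\in F(S\times S)$ with $F\pi_1(u')=u$, $F\pi_2(v')=v$ and
$$K(e_{\bar\varepsilon})(u'(\bar X),v'(\bar Y))\le K(e)(u,v),\qquad\text{where }\varepsilon_p=e(p).$$

For weighted systems, let $\mathcal WY$ be the finitely supported maps $Y\to\mathbb R_{\ge0}$, and write $|\mu|$ for total mass. We use the generalized Kantorovich distance [PR14], truncated at $1$. It is the minimum of
$$\textstyle\sum_{y,z}\omega(y,z)e(y,z)+|\mu|+|\nu|-2|\omega|$$
over those $\omega\ge0$ whose marginals lie below $\mu$ and $\nu$.

**Theorem 4.6.** *Let $K$ have couplings. For closed terms, $\mathcal A_F$ derives $t\equiv_\varepsilon s$ if and only if $\mathbf d(t,s)\le\varepsilon$, and (Arch) is not needed. This applies to every functor of the grammar*
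$$F::=\mathrm{Id}\mid(A,d_A)\mid F\times F\mid F+F\mid\mathcal PF\mid\mathcal DF\mid\mathcal WF .$$
*Here $(A,d_A)$ is any pseudometric space, products carry the maximum distance, different summands are at distance $1$, and $\mathcal P$ and $\mathcal D$ carry the Hausdorff and Kantorovich distances.*

*Proof.* The axiom (Eq) is valid because $\mathbf d=K(\mathbf d)$. If $\rho$ satisfies the hypotheses of (Lift), then $\rho^*\mathbf d\le e_{\bar\varepsilon}$, so the conclusion holds by (K1) and (K2). The axiom (Op) is an instance of (Lift), again by (K2). Soundness follows from Lemma 4.2 and Theorem 3.4.

Definition 4.5 gives (C1) by (Eq), and (C2) by (Lift). So Theorem 4.4 gives completeness.

For the functors of the grammar, $K(e)(u,v)$ is a monotone continuous function of finitely many values of $e$, which gives (K1). Condition (K2) holds because matchings and plans can be pushed forward and pulled back along any map. We construct couplings by induction on $F$, writing $\Delta\colon S\to S\times S$ for the diagonal.

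- For $\mathrm{Id}$, take $u'=v'=(u,v)$. For a constant, take $u'=u$ and $v'=v$.
- For products, and within one summand of a sum, work componentwise.
- Whenever $K(e)(u,v)=1$, take $u'=F\Delta(u)$ and $v'=F\Delta(v)$. This covers different summands.
- For $\mathcal PG$, choose $R\subseteq u\times v$ that projects onto $u$ and $v$ and contains only pairs at distance at most $K(e)(u,v)$. Each $p\in R$ has a coupling $(g_p,h_p)$ by induction. Take $u'=\{g_p\mid p\in R\}$ and $v'=\{h_p\mid p\in R\}$.
- For $\mathcal DG$, choose an optimal plan $\omega$. Let $u'$ and $v'$ be its images under $p\mapsto g_p$ and $p\mapsto h_p$.
- For $\mathcal WG$, do the same, and add the unmatched mass on each side after applying $G\Delta$.

In the last three cases, matching $g_p$ with $h_p$ proves the required inequality. ∎

With a discrete set $L$ of labels, the grammar contains the following system types.

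| Systems | Functor |
|---|---|
| Markov chains | $\mathcal D(L\times\mathrm{Id}+1)$ |
| reactive systems, for finite $L$ | $(\mathcal D\,\mathrm{Id}+1)^L$ |
| weighted systems | $\mathcal W(L\times\mathrm{Id})$ |
| stratified systems | $\mathcal D\,\mathrm{Id}+L\times\mathrm{Id}+1$ |
| simple Segala systems, with the distance of [DCPP06] | $\mathcal P(L\times\mathcal D\,\mathrm{Id})$ |
| Segala systems | $\mathcal P\mathcal D(L\times\mathrm{Id})$ |
| Pnueli–Zuck systems | $\mathcal P\mathcal D\mathcal P(L\times\mathrm{Id})$ |

**Remark 4.7.** Couplings are what allows us to use a rule in one variable. The proof of Theorem 3.4 also justifies the version of (Coind) that updates a tuple of variables simultaneously and concludes with the solution of the system.

That version is complete for *every* lifting of a finitary functor, once (Lift) is extended to the valid inferences $\{y\equiv_{e(y,z)}z\}_{y,z}\vdash u\equiv_{K(e)(u,v)}v$. To see this, apply it to the system of Lemma 3.5 with the invariant $\{X_r\equiv_{\mathbf d(r,r')}X_{r'}\}_{r,r'}$. Any constant tuple satisfies the invariant, and the extended axiom shows that it is preserved.

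## 5. The Bisimilarity Distance on Probabilistic Automata

We now consider Segala automata with combined transitions, in the usual syntax with binary operators.

### 5.1. A Quantitative Deduction System

The guards are the constants $0$ (deadlock) and $1$ (acceptance), and the prefixes $a.(\cdot)$ for $a\in L$. The choice operators are $+$ and $+_p$ for $p\in[0,1]$. We write $\sum$ for an iterated $+$, and $\bigoplus_ip_i\,t_i$ for a convex combination. We abbreviate $t+_p0$ to $p\cdot t$.

Let $Y^\bullet=\{0,1\}\cup\{a.y\mid a\in L,\ y\in Y\}$. A one-step term $u\in HY$ denotes a finitely generated convex set $N(u)\subseteq\mathcal D(Y^\bullet)$. A guard denotes its Dirac distribution, and
$$N(u+v)=\mathrm{conv}(N(u)\cup N(v)),\qquad N(u+_pv)=pN(u)+(1-p)N(v).$$

Put $\Lambda(e)(a.y,a.z)=e(y,z)$. Let $\Lambda(e)$ be $0$ on equal constants and $1$ on all remaining pairs. Define $K(e)(u,v)$ as the Hausdorff distance between $N(u)$ and $N(v)$, taken over the Kantorovich distance of $\Lambda(e)$. This is a lifting, and $K(e)(u,v)$ is again continuous in finitely many values of $e$.

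The axioms $\mathcal A_{\mathsf{PA}}$ are those of quantitative convex semilattices [MV20], together with (Pref):
$$\begin{array}{ll}
(\mathsf{B}) & \vdash x+_1y\equiv_0x,\qquad\vdash x+_px\equiv_0x,\qquad\vdash x+_py\equiv_0y+_{1-p}x,\\
& \vdash(x+_py)+_qz\equiv_0x+_{pq}\big(y+_{\frac{q-pq}{1-pq}}z\big)\quad\text{for }pq<1,\\
(\mathsf{S}) & \vdash x+x\equiv_0x,\qquad\vdash x+y\equiv_0y+x,\qquad\vdash(x+y)+z\equiv_0x+(y+z),\\
(\mathsf{D}) & \vdash(x+y)+_pz\equiv_0(x+_pz)+(y+_pz),\\
(\mathsf{Pref}) & \{x\equiv_\varepsilon y\}\vdash a.x\equiv_\varepsilon a.y,\\
(\mathsf{IB}) & \{x\equiv_\varepsilon y,\ x'\equiv_\delta y'\}\vdash x+_px'\equiv_{p\varepsilon+(1-p)\delta}y+_py',\\
(\mathsf{Join}) & \{x\equiv_\varepsilon y,\ x'\equiv_\varepsilon y'\}\vdash x+x'\equiv_\varepsilon y+y'.
\end{array}$$
We use the presentation theorem of [BSV21]: the equations (B), (S) and (D) prove $u\equiv_0v$ exactly when $N(u)=N(v)$.

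**Lemma 5.1.** *The axioms $\mathcal A_{\mathsf{PA}}$ and (Op) are valid for every fixed point $m=K(m)$ on $\mathcal T$.*

*Proof.* The two sides of each equation denote the same convex set. For (Pref), we have $m(a.x,a.y)=\Lambda(m)(a.x,a.y)=m(x,y)$.

For (IB) and (Join), each distribution on one side is a mixture of distributions from the two arguments. Match these separately and mix the plans. Finally, (Op) follows from (Pref), (IB) and (Join). ∎

**Lemma 5.2.** *For finite $(S,e)$ and $u,v\in HS$, there are distributions $\omega_1,\dots,\omega_k$ on $S^\bullet\times S^\bullet$, each of $\Lambda(e)$-cost at most $K(e)(u,v)$, such that (B), (S) and (D) prove*
$$u\equiv_0\sum_j\bigoplus_{\alpha,\beta}\omega_j(\alpha,\beta)\,\alpha,\qquad v\equiv_0\sum_j\bigoplus_{\alpha,\beta}\omega_j(\alpha,\beta)\,\beta .$$

*Proof.* Pair each extreme point of $N(u)$ with a nearest point of $N(v)$, and conversely. Let the $\omega_j$ be optimal plans for these pairs. Their first marginals generate $N(u)$, and their second marginals generate $N(v)$. ∎

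**Theorem 5.3 (Soundness and Completeness).** *For closed terms, $\mathcal A_{\mathsf{PA}}$ derives $t\equiv_\varepsilon s$ if and only if $\mathbf d(t,s)\le\varepsilon$, and (Arch) is not needed.*

*Proof.* Soundness follows from Lemmas 4.2 and 5.1 and Theorem 3.4.

For completeness, we build $u'$ and $v'$ from the two sums in Lemma 5.2. At a pair $(\alpha,\beta)=(a.y,a.z)$, write $a.(y,z)$ on both sides. At any other pair, apply the diagonal to $\alpha$ and to $\beta$. Then (C1) holds.

Under the hypotheses of (C2), corresponding entries are provably within $\Lambda(e)(\alpha,\beta)$, by (Pref), (Refl) or (Top). Now (IB) and (Join) give (C2), and Theorem 4.4 applies. ∎

### 5.2. Incompleteness of Milner's Axioms

It is known that $K$ can have several fixed points with the same kernel [Fu12, BBL+21]. This defeats Milner's system, although $K$ is continuous on both increasing and decreasing sequences.

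**Theorem 5.4.** *Let $a\ne b$ and $t_\eta=\mathsf{rec}\,X.(a.X+b.(\eta\cdot1))$. For $0<\eta<1$ we have $\mathbf d(t_\eta,t_0)=\eta$, but $\vdash^{\mathsf M}t_\eta\equiv_\varepsilon t_0$ holds only if $\varepsilon\ge1$.*

*Proof.* For every pseudometric $e$ on $\mathcal T$,
$$K(e)(t_\eta,t_0)=\max\{e(t_\eta,t_0),\ e(\eta\cdot1,0\cdot1)\}.\tag{5.1}$$
Iterating from $0$ gives $\mathbf d(t_\eta,t_0)=\eta$.

Let $m_0(x,y)$ be $0$ if $\mathbf d(x,y)=0$, and $1$ otherwise. A plan has cost $0$ for $\Lambda(\mathbf d)$ exactly when it has cost $0$ for $\Lambda(m_0)$. Hence $K(m_0)\le m_0$. By continuity, $m=\inf_nK^n(m_0)$ is a fixed point of $K$, and $\mathbf d\le m\le m_0$. In particular, $m$ and $\mathbf d$ have the same kernel.

The axioms $\mathcal A_{\mathsf{PA}}$ are valid for $m$ by Lemma 5.1. The schemes (Unfold), (Fix) and $(\mathsf{Ctx}_0)$ are valid for $\mathbf d$ and mention only the index $0$, so they are valid for $m$ too. Thus $\vdash^{\mathsf M}$ is sound for $m$. But $m_0(t_\eta,t_0)=1$, and (5.1) gives $m(t_\eta,t_0)=1$. ∎

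With (Coind), the missing bound takes one application, to $\Phi=\{X\equiv_\eta t_0\}$.

### 5.3. Completeness without Discharged Hypotheses

Unlike the rules of [BBLM18a], (Coind) discharges a hypothesis. For probabilistic automata this can be avoided by using (Arch). Let $\vdash^{\mathsf N}$ be Milner's system over $\mathcal A_{\mathsf{PA}}$, extended by $(\mathsf{Ctx}_\varepsilon)$ for all $\varepsilon$. The proof below is a syntactic form of the self-closed relations of [Fu12, BBL+21].

**Theorem 5.5.** *For closed terms, $\vdash^{\mathsf N}t\equiv_\varepsilon s$ if and only if $\mathbf d(t,s)\le\varepsilon$.*

*Proof.* Soundness follows from Lemma 3.2, since all operators are provably non-expansive.

For completeness, take $S\ni t,s$ and $\tau$ from Lemma 3.5. For $p=(l_p,r_p)\in S\times S$, let $m(p)$ be the infimum of the derivable bounds between $l_p$ and $r_p$. It is itself derivable by (Arch), and $m\ge\mathbf d$ by soundness.

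Lemma 5.2, applied with $e=\mathbf d$, gives plans $\omega_{p,j}$ and equations
$$l_p\equiv_0\sum_jA_{p,j},\qquad r_p\equiv_0\sum_jB_{p,j},$$
where $A_{p,j}$ and $B_{p,j}$ are the convex combinations determined by $\omega_{p,j}$. Let $c_{p,j}(e)$ be the $\Lambda(e)$-cost of $\omega_{p,j}$. Then $c_{p,j}(\mathbf d)\le\mathbf d(p)$. By (Pref), (Top) and (IB),
$$\vdash^{\mathsf N}A_{p,j}\equiv_{c_{p,j}(m)}B_{p,j}.$$

Suppose that $\kappa=\max_p(m(p)-\mathbf d(p))$ is positive. Among the pairs attaining $\kappa$, let $R$ consist of those with the least value of $\mathbf d$, and call this value $\theta$. For $p\in R$, call $(p,j)$ *inner* if $\omega_{p,j}$ is supported on pairs $(a.y,a.z)$ with $(y,z)\in R$.

For $p\in R$ we have
$$c_{p,j}(m)\le c_{p,j}(\mathbf d)+\kappa\le\theta+\kappa .$$
Equality in the first step forces the support of $\omega_{p,j}$ to consist of pairs $(a.y,a.z)$ with $(y,z)$ attaining $\kappa$. These have $\mathbf d(y,z)\ge\theta$. Since $c_{p,j}(\mathbf d)\le\theta$, they all lie in $R$, so $(p,j)$ is inner. Hence there is $\eta<\theta+\kappa$, with $\eta\ge0$, that bounds $c_{p,j}(m)$ for every $(p,j)$ with $p\in R$ that is not inner.

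Consider the following system, indexed by $p\in R$, with parameters $Z_{p,j}$:
$$X_p=\sum_{(p,j)\text{ inner}}\ \bigoplus_{a,y,z}\omega_{p,j}(a.y,a.z)\ a.X_{(y,z)}\ +\sum_{(p,j)\text{ not inner}}Z_{p,j}.$$
Empty sums are omitted. Let $\bar\sigma(\bar Z)$ be its solution.

The terms $l_p$ satisfy the system when $\bar Z=\bar A$, and the terms $r_p$ satisfy it when $\bar Z=\bar B$. Lemma 3.6 and $(\mathsf{Ctx}_\eta)$ give
$$\vdash^{\mathsf N}l_p\equiv_0\sigma_p(\bar A)\equiv_\eta\sigma_p(\bar B)\equiv_0r_p .$$
This contradicts $m(p)=\theta+\kappa$. Therefore $m=\mathbf d$ on $S\times S$. ∎

## 6. Axiomatization of the Language Distance

### 6.1. The Language Distance

Let $L$ be finite with at least two labels. We write $\lambda$ for the empty word. We keep the signature of Section 5, and interpret $+$ on $[0,1]$ as maximum and $+_p$ as convex combination.

We also allow any further choice operators $f\colon[0,1]^k\to[0,1]$ that are monotone and satisfy $f(\bar x/2)=f(\bar x)/2$. The main example is the minimum. Every choice operator then has these two properties, and so satisfies $f(\bar0)=0$.

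**Definition 6.1.** The *language* $\ell_x\colon L^*\to[0,1]$ of a tree $x$ is defined as follows.

- $\ell_0$ is identically $0$.
- $\ell_1$ is $1$ on $\lambda$ and $0$ elsewhere.
- $\ell_{a.x}(aw)=\ell_x(w)$, and $\ell_{a.x}$ is $0$ on words that do not start with $a$.
- $\ell_{f(\bar x)}(w)=f(\ell_{x_1}(w),\dots,\ell_{x_k}(w))$ for each choice operator $f$.

The *language distance* is $\mathbf d_L(x,y)=\sup_w|\ell_x(w)-\ell_y(w)|$.

The definition is by induction on the length of $w$, and then on the one-step term. The value $\ell_x(w)$ depends only on the $=_{|w|+1}$-class of $x$. Hence $\mathbf d_L$ is lower semicontinuous.

For $o\in[0,1]$ and a tuple $\bar x=(x_a)_{a\in L}$, define the *node*
$$[o;\bar x]=o\cdot1+\sum_{a\in L}a.x_a .$$
Its language has value $o$ at $\lambda$, and value $\ell_{x_a}(w)$ at $aw$.

A *polynomial* is a term built from variables and $0$ by choice operators. An *automaton* is a system
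$$X_i=[o_i;(m_{i,a}(\bar X))_a]\qquad(1\le i\le n),\tag{6.1}$$
where the $m_{i,a}$ are polynomials. The familiar models are special cases.

- Convex combinations give Rabin's probabilistic automata.
- Maxima or minima of convex combinations give the two semantics of nondeterministic probabilistic automata in [HHOS18]. With all $o_i=1$, these are the may and must trace semantics of [BSV22].
- Maxima and minima together give alternating probabilistic automata.

The following known fact explains why a new method is needed. From a two-counter machine one can compute a rational Rabin automaton over two letters whose supremum acceptance probability exceeds $3/4$ if the machine halts, and is below $1/4$ otherwise [CL89]; see also [Rot24].

**Proposition 6.2.** *No recursively enumerable set $R$ of equations with rational parameters satisfies $\mathbf d_L(t,s)=\inf\{\varepsilon\mid(t\equiv_\varepsilon s)\in R\}$ for all closed rational terms $t,s$.*

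*Proof.* Let $t$ solve the automaton obtained from a machine. Its supremum acceptance probability is $\mathbf d_L(t,0)$. So the machine fails to halt exactly when $R$ contains $t\equiv_\varepsilon0$ for some $\varepsilon<1/4$. This would make non-halting recursively enumerable. ∎

Thus no effective finitary system is complete, even if it is followed by a final application of (Arch). Our derivations use (Arch) inside the premises of (Coind).

### 6.2. A Quantitative Deduction System

Write $t\le_\varepsilon s$ for the equation $t+s\equiv_\varepsilon s$, and $t\le s$ for $t\le_0s$. Write $\frac12t$ for $\frac12\cdot t$. The axioms $\mathcal A_{\mathsf L}$ consist of $\mathcal A_{\mathsf{PA}}$ and the following schemes, where $f$ ranges over the choice operators:
$$\begin{array}{ll}
(\mathsf{Zero}) & \vdash x+0\equiv_0x,\qquad\vdash a.0\equiv_00,\qquad\vdash f(0,\dots,0)\equiv_00,\\
(\mathsf{Node}) & \vdash f([o^1;\bar x^1],\dots,[o^k;\bar x^k])\equiv_0[f(o^1,\dots,o^k);(f(x^1_a,\dots,x^k_a))_a],\\
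(\mathsf{Half}) & \vdash f(\tfrac12x_1,\dots,\tfrac12x_k)\equiv_0\tfrac12f(x_1,\dots,x_k),\\
(\mathsf{Mono}) & \{x_i\le y_i\}_i\vdash f(\bar x)\le f(\bar y),\\
(\mathsf{Inv}) & \{[o;\bar x]\equiv_0[o';\bar y]\}\vdash x_a\equiv_0y_a,\\
(\mathsf{Canc}) & \{x+_{1/2}z\equiv_{\varepsilon/2}y+_{1/2}z\}\vdash x\equiv_\varepsilon y .
\end{array}$$
All these axioms, and (Op), are valid for $\mathbf d_L$, as one checks word by word. By Theorem 3.4, the deduction system is sound.

By (S) and (Zero), the relation $\le$ is provably a partial order modulo $\equiv_0$, with least element $0$.

We use the labels to encode tuples of processes. Fix distinct $a_0,a_1\in L$. Let $\langle x,y\rangle$ be the node $[0;\bar z]$ with $z_{a_0}=x$, $z_{a_1}=y$ and all other entries $0$. Longer tuples are nested pairs. Every entry of a tuple is guarded.

**Lemma 6.3.** *The following are derivable.*

1. *If $o\le o'$, then $\{x_a\le y_a\}_a\vdash[o;\bar x]\le[o';\bar y]$.*
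2. *Choice operators act componentwise on tuples, and $\langle0,\dots,0\rangle\equiv_00$.*
3. *$\{x_j\le_\varepsilon y_j\}_j\vdash\langle\bar x\rangle\le_\varepsilon\langle\bar y\rangle$, and $\{\langle\bar x\rangle\le\langle\bar y\rangle\}\vdash x_j\le y_j$.*
4. *The equations $x\le_\varepsilon y$ and $\frac12x\le_{\varepsilon/2}\frac12y$ follow from each other.*
5. *Every one-step term over $\bar X$ is $\equiv_0$ to a node whose entries are polynomials in $\bar X$.*

*Proof.* Item 1 is (Node) for $+$. Item 2 follows from (Node), (Zero) and (B).

For item 3, item 2 gives $\langle\bar x\rangle+\langle\bar y\rangle\equiv_0\langle(x_j+y_j)_j\rangle$. Now use (Pref) and (Join) for the first claim, and (Inv) for the second.

For item 4, (Half) gives $\frac12x+\frac12y\equiv_0\frac12(x+y)$. Use (IB) in one direction and (Canc) in the other.

For item 5, the terms $0$, $1$ and $a.X$ are provably nodes by (Zero) and (B). Then apply (Node) inductively. ∎

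### 6.3. Completeness

The main step is to derive every true language inclusion. Its natural invariant is a conjunction of infinitely many inequalities, one for each word, whereas (Coind) accepts only finitely many. We store all these inequalities in a single pair of regular processes, scaling the one for $w$ by $2^{-|w|}$. Scaling changes distances but preserves order, so no inequality is lost. Because of the scaling, (Arch) recovers the stored inequality from its finite parts.

Fix an automaton (6.1), and write $E_i(\bar X)$ for its right-hand sides. For a polynomial $c(\bar X)$, define its *derivatives* by
$$c_\lambda=c,\qquad c_{wa}=c_w(m_{1,a},\dots,m_{n,a}).$$
Let $c(\bar o)\in[0,1]$ be the value of $c$ at $(o_1,\dots,o_n)$. Induction on $c$, using (Node) and (Zero), gives
$$\vdash c(\bar E(\bar X))\equiv_0[c(\bar o);(c_a(\bar X))_a].\tag{6.2}$$

Next consider the following system, with unknowns $\bar W$ and parameters $\bar X$:
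$$W_i=\big\langle X_i,\ (\tfrac12m_{i,a}(\bar W))_{a\in L}\big\rangle\qquad(1\le i\le n).$$
Let $\bar P(\bar X)$ be its solution. For a polynomial $c$, put $c^\dagger(\bar X)=c(\bar P(\bar X))$. Then
$$\vdash c^\dagger(\bar X)\equiv_0\big\langle c(\bar X),\ (\tfrac12c_a^\dagger(\bar X))_{a\in L}\big\rangle .\tag{6.3}$$
For a variable $c$, this is Lemma 3.6. For $0$ and for choice operators, it follows by induction from Lemma 6.3(2), (B) and (Half).

**Lemma 6.4 (Encoding).** *Let $c,h$ be polynomials and let $\bar u,\bar v$ be tuples of terms. The single equation $c^\dagger(\bar u)\le h^\dagger(\bar v)$ and the set*
$$\Theta=\{c_w(\bar u)\le h_w(\bar v)\mid w\in L^*\}$$
*are derivable from each other.*

*Proof.* By (6.3) and Lemma 6.3(3,4), the equation $c_w^\dagger(\bar u)\le h_w^\dagger(\bar v)$ entails both
$$c_w(\bar u)\le h_w(\bar v)\qquad\text{and}\qquad c_{wa}^\dagger(\bar u)\le h_{wa}^\dagger(\bar v)\quad(a\in L).$$
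Induction on $w$ derives $\Theta$ from the single equation.

Conversely, we prove by induction on $k$ that
$$\Theta\vdash c_w^\dagger(\bar u)\le_{2^{-k}}h_w^\dagger(\bar v)\qquad\text{for all }w .$$
For $k=0$ this is (Top). For the step from $k$ to $k+1$, expand both sides by (6.3). The first entries are related by $\le$, by an equation of $\Theta$. The other entries are related by $\le_{2^{-k-1}}$, by the induction hypothesis for $wa$ and Lemma 6.3(4). Lemma 6.3(3) completes the step.

Finally, take $w=\lambda$ and apply (Arch). ∎

**Proposition 6.5 (Completeness for Inclusion).** *If $t,s$ are closed and $\ell_t(w)\le\ell_s(w)$ for all $w$, then $\vdash t\le s$.*

*Proof.* By Lemmas 3.5 and 6.3(5), there are closed terms $t_1,\dots,t_n$, including $t$ and $s$, and an automaton (6.1) such that $\vdash t_i\equiv_0E_i(\bar t)$. Let $c$ and $h$ be the variables corresponding to $t$ and $s$.

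By (6.2), soundness and induction on the length of $w$, every polynomial $g$ satisfies $\ell_{g(\bar t)}(w)=g_w(\bar o)$. The assumption therefore says that
$$c_w(\bar o)\le h_w(\bar o)\qquad\text{for all }w.\tag{6.4}$$

We apply Lemma 3.7 to the automaton, with the finite invariant
$$I(\bar X)=\{c^\dagger(\bar X)\le h^\dagger(\bar t)\}\ \cup\ \{X_j\le E_j(\bar X)\mid j\le n\}.$$

*The invariant holds at $\bar0$.* By (Zero), we have $c_w(\bar0)\equiv_00\le h_w(\bar t)$ for every $w$. Lemma 6.4 gives the first equation of $I(\bar0)$. The others hold because $0$ is least.

*The invariant is preserved.* Fix $i$, put $\bar X^+=\bar X[i\mapsto E_i]$, and reason under the hypotheses $I(\bar X)$. Polynomials are provably monotone by (Mono), and so are the $E_j$ by Lemma 6.3(1). Hence, componentwise,
$$\bar X\le\bar X^+\le\bar E(\bar X)\le\bar E(\bar X^+).$$
This gives the second part of $I(\bar X^+)$.

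For the first part, Lemma 6.4 supplies $c_w(\bar X)\le h_w(\bar t)$ for every word $w$. So for each $w$ we can derive
$$\begin{aligned}
c_w(\bar X^+)&\le c_w(\bar E(\bar X))&&\text{by monotonicity}\\
&\equiv_0[c_w(\bar o);(c_{wa}(\bar X))_a]&&\text{by (6.2)}\\
&\le[h_w(\bar o);(h_{wa}(\bar t))_a]&&\text{by (6.4) and Lemma 6.3(1)}\\
&\equiv_0h_w(\bar E(\bar t))&&\text{by (6.2)}\\
&\equiv_0h_w(\bar t).
\end{aligned}$$
The other direction of Lemma 6.4 now gives $c^\dagger(\bar X^+)\le h^\dagger(\bar t)$. Thus $I(\bar X)\vdash I(\bar X^+)$.

Lemma 3.7 yields $\vdash I(\bar\sigma)$, where $\bar\sigma$ is the solution of the automaton. Lemma 6.4 with $w=\lambda$ gives $\vdash c(\bar\sigma)\le h(\bar t)$. Since $\vdash\sigma_j\equiv_0t_j$ by Lemma 3.6, we conclude $\vdash t\le s$. ∎

It remains to reduce a bound on the distance to two exact inclusions.

**Theorem 6.6 (Soundness and Completeness).** *For closed terms $t,s$ and every $\varepsilon\ge0$,*
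$$\mathcal A_{\mathsf L}\text{ derives }t\equiv_\varepsilon s\qquad\text{if and only if}\qquad\sup_{w\in L^*}|\ell_t(w)-\ell_s(w)|\le\varepsilon .$$

*Proof.* Soundness was shown in Section 6.2. For completeness, (Top) lets us assume $\varepsilon\le1$.

The term $U=\mathsf{rec}\,X.[1;X,\dots,X]$ has the constant language $1$. For $r\in\{t,s\}$, put
$$r^-=r+_{1/2}0,\qquad r^+=r+_{1/2}(\varepsilon\cdot U).$$
Their languages are $\ell_r/2$ and $(\ell_r+\varepsilon)/2$. By (Top), (IB) and (B), we have $\vdash\varepsilon\cdot U\equiv_\varepsilon0$. Hence $\vdash r^+\equiv_{\varepsilon/2}r^-$ by (IB).

The assumption gives $\ell_{s^-}\le\ell_{t^+}$ and $\ell_{t^-}\le\ell_{s^+}$. By Proposition 6.5, both $s^-\le t^+$ and $t^-\le s^+$ are derivable. Using (Join) for the middle step, we get
$$\vdash t^+\equiv_0t^++s^-\equiv_{\varepsilon/2}t^-+s^+\equiv_0s^+ .$$
Now (Canc), with $z=\varepsilon\cdot U$, gives $\vdash t\equiv_\varepsilon s$. ∎

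**Corollary 6.7.** *The system $\mathcal A_{\mathsf L}$ is sound and complete for language equivalence and inclusion of Rabin automata, of nondeterministic probabilistic automata under either the maximum or the minimum semantics, and of alternating probabilistic automata. In particular, it is sound and complete for may and for must trace equivalence of finite probabilistic automata.*

*Proof.* Include the minimum among the choice operators. Each of these automata is a system (6.1), and is represented by its solution. Apply Theorem 6.6 with $\varepsilon=0$, to the pair $t,s$ for equivalence and to the pair $t+s,s$ for inclusion. ∎

## 7. Conclusions and Future Work

Uniqueness of fixed points suffices for the bisimilarity distance on Markov chains, but fails to give completeness once nondeterminism is present. Metric coinduction in one variable gives finite complete proofs for all bisimilarity distances defined by couplings. This answers the coalgebraic question raised in [BBLM18a] for guarded recursion. Combined with (Arch), the same rule also proves every true bound on the language distance, although that distance cannot be approximated algorithmically.

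We leave three questions open. First, we do not know whether Milner's system over $\mathcal A_{\mathsf L}$ is already complete for the language distance. The model used in Theorem 5.4 does not satisfy those axioms.

Second, $\mathbf d_L$ compares processes one word at a time. Distances based on trace distributions or on adaptive testing use tests shaped like trees, and Lemma 6.4 does not apply to them.

Third, unguarded recursion needs further axioms, which depend on the choice operators. It would be useful to have a uniform account of these.
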